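# Finite-time maximum-work theorem for quantum coherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum coherence stores free energy, and the maximum-work theorem fixes how much of it can be turned into work. It does not say how long the conversion takes. We derive a finite-time version of the theorem for arbitrary driving and arbitrary reservoirs with bounded coupling, without Markov or weak-coupling approximations. The only constraint is the product $\theta$ of coupling strength and duration. For $\theta\le\pi/2$, we determine the maximum gain over closed dynamics to within a factor $e$. For almost every coherent state, we prove that complete conversion is possible if and only if $\theta\ge\pi$, whatever the dimension, the temperature and the amount of coherence. Just below this threshold, the minimal loss is $\exp[-\pi\xi/(\pi-\theta)]$ up to powers of $\pi-\theta$, with an explicit exponent $\xi$. Under strict energy conservation, five swaps with a single reservoir suffice for complete conversion.

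---

Superpositions of energy eigenstates are a thermodynamic resource [1,2]. A coherent state has a larger free energy than its dephased counterpart, and a quasistatic process can deliver the difference as work [3]. Rodrigues and Lutz have extended this picture to closed and open systems driven far from equilibrium [4]. From a fluctuation relation for dynamic Bayesian networks [5], they obtained the maximum-work theorem

$$\beta(W-\Delta F)\ \ge\ \Delta\mathcal C+\Delta\mathcal D .\tag{1}$$

Here $W$ is the mean work done on the system, $\beta=1/kT$ the inverse temperature and $F$ the equilibrium free energy. The coherence $\mathcal C=S(\rho\|\rho^{\rm d})$ and the athermality $\mathcal D=S(\rho^{\rm d}\|\rho^{\rm eq})$ are relative entropies between the state $\rho$, its diagonal part $\rho^{\rm d}$ in the energy basis and the Gibbs state $\rho^{\rm eq}$. Inequality (1) contains no timescale. In Ref. [4], time enters through order-of-magnitude criteria involving the adiabatic and decoherence times.

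Sharper statements are available in particular settings. A closed system yields at most its ergotropy [6,7], and the speed of that extraction has been analyzed in detail [8–10]. For open systems, finite-time dissipation bounds have been derived for Markovian dynamics [11,12], for a strongly coupled fermionic level [13], for baths with a Markovian embedding [14] and for lattice baths [15]. Corrections that hold for arbitrary dynamics depend on the size of the reservoir and vanish as it grows [16,17]. Speed limits for general environments constrain the change of state, but not the dissipation [18]. Conversely, the standard reversible protocols use a diverging number of thermal contacts [16,19,20]. Taranto *et al.* observed that these contacts may be merged into a single joint unitary, so that a finite time suffices in principle [21]. To our knowledge, neither the shortest such time nor the work lost below it has been determined.

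In this paper, we answer both questions by optimizing over all drivings, reservoirs and couplings of given strength. We add to Eq. (1) a finite-time term that does not depend on the size or structure of the reservoir. We determine its short-time behavior up to a universal factor, locate the time at which it vanishes, and find the exact exponent with which it does so. This yields a necessary and sufficient criterion for complete coherence-to-work conversion. We also show that the quasistatic limit can be avoided under strict energy conservation, and we apply the results to a qubit. All proofs are given in the Supplemental Material.

*Finite-time maximum-work theorem.* We consider a system of dimension $d\ge2$ with initial state $\rho_0$ and Hamiltonian $H_t$, $0\le t\le\tau$, and set $\hbar=1$. The reservoir has an arbitrary finite dimension and a fixed Hamiltonian $H_R$. It starts in its Gibbs state $\rho_R$, uncorrelated with the system. The coupling $H_{SR}(t)$ is off before and after the process and obeys

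$$\int_0^\tau dt\,\|H_{SR}(t)\|\le\theta ,\tag{2}$$

where $\|\cdot\|$ is the operator norm. A coupling of strength $g$ thus has $\theta=g\tau$, and a full swap with an ancilla takes $\theta=\pi/2$. The Hamiltonians $H_t$ and $H_{SR}(t)$ are piecewise continuous and otherwise unrestricted. The work $W$ is the change of the mean energy of system plus reservoir.

Conservation of the total entropy gives the known balance [16,22]

$$\beta(W-\Delta F)=\Delta\mathcal C+\Delta\mathcal D+S(\rho^{SR}_\tau\|\rho_\tau\otimes\rho_R)=S(\rho^{SR}_\tau\|\rho^{\rm eq}_\tau\otimes\rho_R)-\mathcal C_0-\mathcal D_0,\tag{3}$$

where $\rho_\tau^{SR}$ is the final joint state. For a full-rank reference state $\bar\rho$, we define the minimal loss

$$\Lambda_\theta(\rho_0,\bar\rho)=\inf S(\rho^{SR}_\tau\|\bar\rho\otimes\rho_R),\tag{4}$$

with the infimum taken over all reservoirs, drivings and couplings that satisfy Eq. (2). Every process with a full-rank final state then obeys

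$$\beta(W-\Delta F)\ge\Delta\mathcal C+\Delta\mathcal D+\Lambda_\theta(\rho_0,\rho_\tau).\tag{5}$$

For given $H_0$ and $H_\tau$, the supremum of the extracted work $-W$ is

$$\beta W_{\max}(\theta)=-\beta\Delta F+\mathcal C_0+\mathcal D_0-\Lambda_\theta(\rho_0,\rho_\tau^{\rm eq}).\tag{6}$$

The problem is therefore to evaluate $\Lambda_\theta$. This function is nonincreasing in $\theta$ and depends only on the eigenvalues $p_i$ of $\rho_0$ and $q_j$ of $\bar\rho$.

Our bounds on $\Lambda_\theta$ hold for general states. To isolate the role of coherence, we apply them to cyclic processes, $H_\tau=H_0$, and to the states $\rho_0=\rho_0^{\rm eq}+\chi$ of Ref. [4], where $\chi\ne0$ has zero diagonal in the energy basis. Equation (6) then reads $\beta W_{\max}=\mathcal C_0-\Lambda_\theta$. We speak of complete conversion when $W_{\max}=kT\mathcal C_0$, that is, when this value can be approached arbitrarily closely at fixed $\theta$.

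*Short contact with the reservoir.* Without coupling, the minimal loss is $\Lambda_0=\sum_ip_i^\downarrow\ln(p_i^\downarrow/q_i^\downarrow)$, with both spectra in decreasing order. The corresponding work is the ergotropy, $\mathcal E=kT(\mathcal C_0-\Lambda_0)$ [6,7]. Coherence changes the spectrum, because $\operatorname{tr}\rho_0^2=\operatorname{tr}(\rho_0^{\rm eq})^2+\operatorname{tr}\chi^2$. Hence $\Lambda_0>0$, and closed dynamics never achieves complete conversion.

Our first result quantifies how fast a reservoir can release the remainder. For all states and all $0\le\theta\le\pi/2$,

$$\Lambda_0\cos^2\theta\ \le\ \Lambda_\theta\ \le\ \Lambda_0\Big(1-\frac{\sin^2\theta}{e}\Big).\tag{7}$$

For coherence-to-work conversion, this means

$$\frac{\sin^2\theta}{e}\ \le\ \frac{W_{\max}(\theta)-\mathcal E}{kT\mathcal C_0-\mathcal E}\ \le\ \sin^2\theta .\tag{8}$$

The constants are independent of dimension, temperature and distance from equilibrium. A partial swap with one $d$-level ancilla guarantees the lower value in Eq. (8). The upper value is exact, for all $\theta\le\pi/2$, for a family of coherent qutrit states.

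*Criterion for complete conversion.* Equation (7) leaves open whether the loss can vanish at the swap time. We now show that it generically cannot. We exclude the trivial case in which both states are maximally mixed, and introduce

$$c_+=\ln\frac{p_{\max}}{q_{\min}},\qquad c_-=\ln\frac{q_{\max}}{p_{\min}},\qquad \frac1\xi=\frac1{c_+}+\frac1{c_-},\tag{9}$$

with $c_-=\infty$ and $\xi=c_+$ if $p_{\min}=0$. We also need the detunings

$$\delta_n=\min\Big\{1,\ \min_{1\le k\le n}\ \min_{i_l,\,j_l}\Big|\sum_{l=1}^k\ln\frac{p_{i_l}}{q_{j_l}}\Big|\Big\},\tag{10}$$

where only nonzero $p_i$ are used and indices may repeat. We call the two states *nonresonant* if $\delta_n>0$ for all $n$. In other words, no product of $k$ eigenvalues of $\rho_0$ equals a product of $k$ eigenvalues of $\bar\rho$.

Our central result is a pair of bounds with the same exponent. For every integer $n\ge1$ and every $\theta<\pi n/(n+1)$,

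$$\Lambda_\theta\ \ge\ \frac{d\,q_{\min}\,\delta_n^2}{16e\,n^6}\Big(\cos\theta+\cos\frac{\pi}{n+1}\Big)^2e^{-n\xi}.\tag{11}$$

For every integer $N\ge1$ and every $\theta\ge\pi(1-1/N)$,

$$\Lambda_\theta\ \le\ C\,e^{-N\xi},\tag{12}$$

where $C$ depends only on the two spectra.

For nonresonant states, Eq. (11) makes the correction in Eq. (5) strictly positive for all $\theta<\pi$, however large the reservoir. Equation (12) shows that it vanishes for $\theta\ge\pi$. Nonresonance is the typical situation. For any fixed $\bar\rho$, the detunings decay at most as a power of $n$ for Lebesgue-almost every $\chi$, and they stay bounded away from zero for every pure $\rho_0$. For all these coherent states, we obtain

$$W_{\max}(\theta)=kT\,\mathcal C_0\quad\Longleftrightarrow\quad\theta\ge\pi\qquad\text{(complete-conversion criterion)}.\tag{13}$$

For the same states, the loss has an essential singularity as $\theta$ approaches $\pi$ from below:

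$$\ln\Lambda_\theta=-\frac{\pi\xi}{\pi-\theta}+O\Big(\ln\frac1{\pi-\theta}\Big).\tag{14}$$

The shortest reversible conversion thus lasts $\pi/g$, exactly twice the swap time. That $\theta=\pi$ is sufficient also follows from the merging argument of Ref. [21], since every unitary has a generator of norm at most $\pi$. The new statements are its necessity and the rate (14). Because the coupling alone can generate any unitary at $\theta=\pi$, the threshold is the same with an arbitrarily strong drive as with no drive at all.

The origin of the threshold is simple. Let $U$ be the joint propagator in the interaction picture. A reversible process has zero stochastic entropy production on every trajectory. Each application of $U$ must therefore shift the logarithm of the reservoir's Gibbs weight by one of the numbers $\ln(p_i/q_j)$. In the absence of resonances, no power of $U$ can bring the reservoir back to its initial level, which forces the eigenphases of $U$ to fill the whole circle. Yet Eq. (2) confines them to $[-\theta,\theta]$. Equation (11) is the quantitative form of this conflict.

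The protocols behind Eq. (12) permute the joint levels in cycles of length at most $N$. Along a cycle, the logarithm of the weight rises mostly in steps $c_+$ and then falls mostly in steps $c_-$. The only irreversible step is placed at the bottom, where the relative weight is of order $e^{-N\xi}$.

*Strictly energy-conserving coupling.* Reference [4] assumes $[H_t+H_R,H_{SR}]=0$. We impose this condition at each instant, while allowing the coupling to be changed between strokes. The lower bounds on the loss in Eqs. (7) and (11) apply unchanged. The partial swap used for Eq. (8) conserves energy, so both sides of that equation remain valid.

Complete conversion is still possible in finite time. For any $\rho_0$, any full-rank $\bar\rho$ and any accuracy, there is a reservoir for which five energy-conserving swaps, separated by quenches of $H_t$ and followed by a rotation of the system, bring the loss below that accuracy. Each swap exchanges disjoint pairs of resonant levels in a time $\pi/2g$. For nonresonant states, the threshold in this restricted class therefore satisfies

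$$\pi\le\theta_c^{\rm strict}\le5\pi/2 .\tag{15}$$

The number of strokes does not grow with the accuracy, in contrast to protocols that use a fresh part of the bath at each contact [16,19,20]. The coupling may be arbitrarily weak, and all the net work is exchanged through the system Hamiltonian.

*Coherent qubit.* As an illustration, we take the two-level state of Ref. [4], with energy gap $E$,

$$\rho_0=\tfrac12\big(1-z\,\sigma_z+a\sqrt{1-z^2}\,\sigma_x\big),\qquad z=\tanh(\beta E/2),$$

where $0<a\le1$ measures the coherence. Its Bloch vector has length $\ell=[z^2+a^2(1-z^2)]^{1/2}$, so that

$$\mathcal E=\frac E2(\ell-z),\qquad c_+=\ln\frac{1+\ell}{1-z},\qquad c_-=\ln\frac{1+z}{1-\ell}.\tag{16}$$

For maximal coherence, $a=1$, the exponent is $\xi=\ln(1+e^{\beta E})$, and Eq. (12) takes the explicit form $\Lambda_\theta\le\xi e^{-(N-1)\xi}$. At $\beta E=1/2$, we have $\mathcal C_0\simeq0.663$. Closed dynamics converts about 28% of this amount, whereas more than 99.5% is converted at $\theta=6\pi/7$. Full conversion requires $\theta=\pi$.

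The qubit also shows that the nonresonance condition cannot be dropped. If $n_+c_+=n_-c_-$ for positive integers $n_\pm$, the loss already vanishes at $\theta=\pi[1-1/(n_++n_-)]$.

*Conclusions.* We have turned the maximum-work theorem for quantum coherence into a finite-time law valid for reservoirs of any size. The reservoir releases the part of the free energy that closed dynamics cannot reach in proportion to $\sin^2\theta$ at first, up to a factor $e$, and generically releases all of it only at $\theta=\pi$. Reference [4] found that work should be extracted well before a given, uncontrolled bath destroys the coherence. Complete conversion requires instead a controlled contact twice as long as the swap that would erase that coherence.

The bounds assume a coupling of finite norm and a reservoir that is not driven separately. The optimal protocols need large, engineered reservoirs. Three quantities remain to be found exactly: the loss at intermediate $\theta$, the threshold for general resonant states, and the threshold within the range (15).

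---

# Supplemental Material: Finite-time maximum-work theorem for quantum coherence

Section I reduces the problem to an optimization over unitaries. Sections II–VI prove Eqs. (7) and (11)–(15). The Hilbert–Schmidt norm is denoted by $\|\cdot\|_2$, and $(t)_+=\max(t,0)$.

## I. Reduction to a constrained unitary

Let $U_S(t)$ be the propagator of $H_t$, and let $U_0(t)=U_S(t)\otimes e^{-iH_Rt}$. The total propagator is $U_0(\tau)U$, where $U=U(\tau)$ is generated by $U_0^\dagger H_{SR}U_0$. Since $\rho_R$ is stationary, the relative entropy in Eq. (4) equals

$$L=S(UPU^\dagger\|Q),\qquad P=\rho_0\otimes\rho_R,\qquad Q=U_S^\dagger(\tau)\bar\rho\,U_S(\tau)\otimes\rho_R .$$

Let $r_\mu>0$ be the eigenvalues of $\rho_R$. We label the product eigenvectors of $P$ by $x=(i,\mu)$ and those of $Q$ by $y=(j,\nu)$. The eigenvalues are $P_x=p_ir_\mu$ and $Q_y=q_jr_\nu$. The two system bases may differ. Because the matrix $|U_{yx}|^2$ is doubly stochastic,

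$$L=\sum_{x,y}|U_{yx}|^2\,\phi(P_x,Q_y),\qquad\phi(p,q)=p\ln\frac pq-p+q\ge0 .\tag{S1}$$

For $\bar\rho=\rho_\tau$, the quantity $s_{yx}=\ln(P_x/Q_y)$ is the stochastic entropy production of Ref. [4].

For any unit vector $\psi$, the curve $U(t)\psi$ lies on the unit sphere and has length at most $\theta$. The angle between its end points is thus at most $\theta$. This gives the standard speed limit (see, e.g., Ref. [23])

$$\tfrac12(U+U^\dagger)\ge\cos\theta\qquad(\theta\le\pi).\tag{S2}$$

Our lower bounds on $L$ use only Eqs. (S1) and (S2).

Conversely, the drive can produce any $U_S(\tau)$, and the coupling $H_{SR}(t)=U_0(t)KU_0^\dagger(t)/\tau$ produces any $U=e^{-iK}$ with $\|K\|\le\theta$. When constructing protocols, we may therefore take $P$ and $Q$ diagonal in one product basis, with any pairing of the $p_i$ with the $q_j$.

## II. Bounds for short contact

*Lower bound.* Direct integration shows that

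$$\phi(p,q)=\iint_{q\le v<u<p}\frac{du\,dv}{v}+\iint_{p\le u<v<q}\frac{du\,dv}{v}.$$

Let $\Pi_u$ and $\Pi'_v$ be the spectral projectors on $P>u$ and $Q>v$. Equation (S1) becomes

$$L=\iint_{0<v<u}\frac{du\,dv}{v}\,\|(1-\Pi_v')U\Pi_u\|_2^2+\iint_{0<u<v}\frac{du\,dv}{v}\,\|\Pi_v'U(1-\Pi_u)\|_2^2 .\tag{S3}$$

Both projectors are block diagonal in $\mu$. Call the ranks of their blocks $m_\mu$ and $m'_\mu$. The ranges of $\Pi_u$ and $1-\Pi'_v$ intersect in a subspace of dimension at least $\sum_\mu(m_\mu-m'_\mu)_+$. For $\theta\le\pi/2$, Eq. (S2) gives $|\langle\psi|U|\psi\rangle|\ge\cos\theta$ for each vector of an orthonormal basis of this subspace. Hence

$$\|(1-\Pi_v')U\Pi_u\|_2^2\ge\cos^2\theta\sum_\mu(m_\mu-m'_\mu)_+ .$$

In the same way, the second squared norm in Eq. (S3) is at least $\cos^2\theta\sum_\mu(m'_\mu-m_\mu)_+$. The two sums are exactly the values of the squared norms when $U=1$ and the two system states commute and are equally ordered. Therefore $L\ge\cos^2\theta\sum_ip_i^\downarrow\ln(p_i^\downarrow/q_i^\downarrow)$. This proves the formula for $\Lambda_0$ and the left side of Eq. (7).

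*Upper bound.* Pair the two spectra in decreasing order. Take as reservoir a $d$-level system with Gibbs weights

$$r_i=\frac{q_i}{e}+\Big(1-\frac1e\Big)p_i .$$

Let $J$ be the swap and $U=e^{-i\theta J}$. This interaction conserves energy if the system Hamiltonian is set equal to $H_R$ during the contact. We have $|U_{yx}|^2=\cos^2\theta\,\delta_{yx}+\sin^2\theta\,J_{yx}$, so that

$$L=\Lambda_0\cos^2\theta+[S(p\|r)+S(r\|q)]\sin^2\theta=\Lambda_0-\frac{\sin^2\theta}{e}\sum_iq_i(\lambda_i-1)\ln\frac{r_i}{q_i},\tag{S4}$$

where $\lambda_i=p_i/q_i$.

Consider the function $I(\lambda)=\exp\int_0^1\ln(1-t+t\lambda)\,dt$. It is a geometric mean of affine functions and is therefore concave, with $I(0)=1/e$ and $I(1)=1$. It lies above the line $1/e+(1-1/e)\lambda$ for $\lambda\le1$ and below it for $\lambda\ge1$. The value of this line at $\lambda_i$ is $r_i/q_i$. In both cases,

$$(\lambda_i-1)\ln(r_i/q_i)\ge(\lambda_i-1)\ln I(\lambda_i)=\phi(\lambda_i,1).$$

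The sum in Eq. (S4) is thus at least $\Lambda_0$, which completes the proof of Eq. (7).

## III. Lower bound below the threshold

We prove Eq. (11). Fix $n$ and $\theta<\pi n/(n+1)$, and assume $\delta_n>0$, since the claim is otherwise trivial. Set $\eta=\delta_n/n\le1/n$ and $R=1\otimes\rho_R$, so that $\operatorname{tr}R=d$.

*Nearly reversible part of the dynamics.* Define

$$\tilde U_{yx}=U_{yx}\,(1-|s_{yx}|/\eta)_+,\qquad B=U-\tilde U,$$

with $\tilde U_{yx}=0$ if $P_x=0$. The triangular cutoff is the Fourier transform of the Fejér kernel, so that

$$\tilde U=\int_{-\infty}^\infty dt\,\frac{1-\cos\eta t}{\pi\eta t^2}\,Q^{-it}UP^{it},$$

where $P^{it}$ is zero on the kernel of $P$. The Fejér kernel is a probability density, and hence $\|\tilde U\|\le1$.

With $s=\ln(p/q)$, we have $\phi=p\int_0^s(1-e^{-t})dt$ for $s\ge0$, and $\phi=q\int_0^{|s|}te^{-t}dt$ for $s\le0$. Since $1-e^{-t}\ge te^{-t}$,

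$$\phi(p,q)\ge\max(p,q)\int_0^{|s|}te^{-t}dt\ge\tfrac14\max(p,q)\min(1,s^2).$$

The last step holds because the integral increases with $|s|$, its ratio to $s^2$ decreases, and its value at $|s|=1$ is $1-2/e>1/4$. Moreover, $|B_{yx}|^2\le|U_{yx}|^2\min(1,s_{yx}^2)/\eta^2$. Equation (S1) then gives

$$\operatorname{tr}(BPB^\dagger)\le\frac{4L}{\eta^2},\qquad\operatorname{tr}(B^\dagger QB)\le\frac{4L}{\eta^2}.\tag{S5}$$

*Absence of returns.* If the system operator $\langle\nu|\tilde U|\mu\rangle$ is nonzero, there are indices $i,j$ with $p_i>0$ such that

$$\Big|\ln\frac{r_\nu}{r_\mu}-\ln\frac{p_i}{q_j}\Big|<\eta .\tag{S6}$$

Expand $\operatorname{tr}(R\tilde U^k)$ as a sum over closed paths of $k$ reservoir levels. Adding Eq. (S6) along a contributing path would give $|\sum_{l=1}^k\ln(p_{i_l}/q_{j_l})|<k\eta$. For $k\le n$, this contradicts the definition of $\delta_n$. Consequently,

$$\operatorname{tr}(R\tilde U^k)=0\qquad(1\le k\le n).\tag{S7}$$

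*Growth of errors.* Suppose first that $c_-$ is finite, and let $\Theta_u$ be the projector on $R>u$. By Eq. (S6), the contraction $\tilde U$ maps the range of $\Theta_u$ into that of $\Theta_{u'}$, with $u'=ue^{-c_--\eta}$. Hence $\tilde U\Theta_u\tilde U^\dagger\le\Theta_{u'}$. We integrate over $u$, using $R=\int_0^\infty\Theta_u\,du$, and repeat the argument for $\tilde U^\dagger$. The result is

$$\tilde UR\tilde U^\dagger\le e^{c_-+\eta}R,\qquad\tilde U^\dagger R\tilde U\le e^{c_++\eta}R .$$

The second inequality also holds when $c_-=\infty$. We further have $R\le P/p_{\min}\le e^{c_-}P/q_{\min}$ and $R\le Q/q_{\min}$. For $0\le l\le n$, Eq. (S5) and $l\eta\le1$ then yield

$$\|B\tilde U^lR^{1/2}\|_2^2\le\frac{4eL}{\eta^2q_{\min}}e^{(l+1)c_-},\qquad\|B^\dagger\tilde U^{\dagger l}R^{1/2}\|_2^2\le\frac{4eL}{\eta^2q_{\min}}e^{lc_+}.\tag{S8}$$

Given $1\le k\le n$, split it as $k=k_1+k_2$ with $k_1=\lfloor k\xi/c_-\rfloor$. By Eq. (9), $k_1c_-\le k\xi$ and $(k_2-1)c_+\le k\xi$. If $c_-=\infty$, then $k_1=0$ and the first bound in Eq. (S8) is not needed. The first norm in Eq. (S8) for $l<k_1$, and the second for $l<k_2$, are therefore at most $\varepsilon$, where

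$$\varepsilon^2=\frac{4eL\,e^{n\xi}}{\eta^2q_{\min}} .$$

The telescoping identity $U^m-\tilde U^m=\sum_{l=0}^{m-1}U^{m-1-l}B\tilde U^l$ and its analogue for the adjoints give

$$\|(U^{k_1}-\tilde U^{k_1})R^{1/2}\|_2\le k_1\varepsilon,\qquad\|(U^{\dagger k_2}-\tilde U^{\dagger k_2})R^{1/2}\|_2\le k_2\varepsilon .$$

Now $\operatorname{tr}(RU^k)$ is the Hilbert–Schmidt product of $U^{\dagger k_2}R^{1/2}$ and $U^{k_1}R^{1/2}$, and likewise for $\tilde U$. All four operators have Hilbert–Schmidt norm at most $\sqrt d$. With Eq. (S7), we find

$$|\operatorname{tr}(RU^k)|\le\sqrt d\,n\,\varepsilon\qquad(1\le|k|\le n),\tag{S9}$$

where negative $k$ follow by complex conjugation.

*Conflict with the speed limit.* We use the sine coefficients from Fejér's extremal problem for positive trigonometric polynomials [24],

$$A=\sum_{k=1}^n(-1)^k\alpha_kU^k,\qquad\alpha_k=\sqrt{\frac2{n+1}}\sin\frac{\pi k}{n+1}.$$

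They satisfy $\sum_k\alpha_k^2=1$ and $\sum_k\alpha_k\alpha_{k+1}=\cos[\pi/(n+1)]$. By Eq. (S2),

$$A^\dagger\big[\cos\theta-\tfrac12(U+U^\dagger)\big]A=\sum_{k=-n}^nf_kU^k\le0 .$$

The coefficients of this polynomial obey

$$f_0=\cos\theta+\cos\frac\pi{n+1}>0,\qquad\sum_k|f_k|\le2\Big(\sum_k\alpha_k\Big)^2\le2n .$$

Taking the trace against $R$ and using Eq. (S9), we obtain $d\,f_0\le2n^2\sqrt d\,\varepsilon$. Squaring and inserting $\eta=\delta_n/n$ gives

$$L\ge\frac{d\,q_{\min}\,\delta_n^2f_0^2}{16e\,n^6}\,e^{-n\xi}.$$

The right side does not depend on the reservoir or the protocol. This proves Eq. (11).

## IV. Protocols with exponentially small loss

*Cycle schemes.* Fix a pairing of the two spectra and set $\lambda_i=p_i/q_i$. A *scheme* consists of finitely many sites $l=1,\dots,m$ and a permutation $f$ of these sites. Each site has a type $i(l)\in\{1,\dots,d\}$ and a mass $w_l>0$, and the masses of type $i$ add up to $q_i$. The cost of the scheme is

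$$\sum_l\phi\big(\lambda_{i(l)}w_l,\,w_{f(l)}\big).\tag{S10}$$

We claim that, if all cycles of $f$ have length at most $N$, this cost is an upper bound on $\Lambda_\theta$ for $\theta\ge\pi(1-1/N)$.

To realize the scheme, we use a reservoir whose degeneracies grow exponentially with energy, as is usual in the theory of thermal operations [25]. Set $v_l=w_l/q_{i(l)}$, so that the $v_l$ of each type add up to one. The reservoir has shells $\mathbf z\in\{0,\dots,M\}^m$. With $v^{\mathbf z}=\prod_lv_l^{z_l}$, shell $\mathbf z$ contains $\lceil D/v^{\mathbf z}\rceil$ levels of Gibbs weight $v^{\mathbf z}/Z$. Here $D$ and $M$ are large parameters and $Z$ is the normalization.

For each $\mathbf z\in\{0,\dots,M-1\}^m$, take $\lfloor D/v^{\mathbf z}\rfloor$ copies of the scheme. In each copy, place site $l$ on a joint basis state with system label $i(l)$ in shell $\mathbf z+\mathbf e_l$, where $\mathbf e_l$ is the $l$th unit vector. The number of states with label $i$ requested from a shell $\mathbf z'$ is at most

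$$\sum_{l:\,i(l)=i}\frac{Dv_l}{v^{\mathbf z'}}=\frac{D}{v^{\mathbf z'}} .$$

All sites of all copies can thus be placed on distinct states.

Let $U$ permute each copy according to $f$ and fix the unused states. A site $l$ in a copy belonging to $\mathbf z$ has $Q$-weight $w_lv^{\mathbf z}/Z$ and $P$-weight $\lambda_{i(l)}w_lv^{\mathbf z}/Z$. Since $\phi$ is homogeneous, this copy contributes $v^{\mathbf z}/Z$ times the cost (S10) to $L$. As $D\to\infty$, these factors add up to $[M/(M+1)]^m$, which tends to one as $M\to\infty$. The total $Q$-weight of the unused states therefore tends to zero. They cost at most $\max_i\phi(\lambda_i,1)$ per unit weight, so $L$ tends to the value (S10).

The eigenvalues of a cycle of length $k$ are the $k$th roots of unity. After multiplication by a suitable phase, which leaves $|U_{yx}|$ unchanged, its eigenphases have modulus at most $\pi(1-1/k)$. Hence $U=e^{-iK}$ with $\|K\|\le\pi(1-1/N)$, and the claim follows. Cycle decompositions were used for time-optimal control of closed systems in Ref. [8].

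*Construction.* Order the $p_i$ decreasingly and the $q_i$ increasingly, so that $\lambda_1=e^{c_+}>1$ and $\lambda_d=e^{-c_-}<1$. Let $I_+$ and $I_-$ be the sets of types with $\lambda_i>1$ and $\lambda_i<1$, and put

$$\kappa=\sum_{i\in I_+}(p_i-q_i)=\sum_{j\in I_-}(q_j-p_j).$$

A type with $\lambda_i=1$ is assigned a single fixed site of mass $q_i$, at no cost.

A link from a site of type $i$ and mass $w$ costs nothing if the next site has mass $\lambda_iw$. Consider a run of such sites of one type $i\in I_\pm$. If it starts at mass $w$ and is followed by a site of mass $w'$, its total mass is the geometric sum

$$\frac{w'-w}{\lambda_i-1}.\tag{S11}$$

For an integer $h\ge1$, define

$$t_i=\frac{p_i-q_i}{1-\lambda_i^{-h}}\quad(i\in I_+,\ i\ne1),\qquad t_j=\frac{q_j-p_j}{1-\lambda_j^{h}}\quad(j\in I_-,\ j\ne d).$$

Fix $t_1$ and $t_d$ by $\sum_{I_+}t_i=\sum_{I_-}t_j=\kappa$. As $h\to\infty$, they tend to $p_1-q_1>0$ and $q_d-p_d>0$. We choose $h$, independently of $N$, so that both are positive.

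For each pair $(i,j)\in I_+\times I_-$, form a chain of cost-free links from four consecutive runs:

1. infinitely many sites of type $1$;
2. $h$ sites of type $i$;
3. $h$ sites of type $j$, the first of which has mass $t_it_j/\kappa$;
4. infinitely many sites of type $d$.

If $\rho_0$ is singular, sites of zero mass appear and are omitted.

By Eq. (S11), a type $i\in I_+$ other than $1$ has total mass $t_i(1-\lambda_i^{-h})/(\lambda_i-1)=q_i$. The same equation shows that the total masses of the types in $I_+$, weighted by $\lambda_i-1$, add up to $\sum_{i,j}t_it_j/\kappa=\kappa$. The mass of type $1$ must then be $q_1$. The same reasoning applies to $I_-$.

We now truncate each chain. For $N\ge2h+2$, keep the last $N_+$ sites of the first run and the first $N_-$ sites of the fourth run, where

$$N_\pm=\lfloor(N-2h-2)\xi/c_\pm\rfloor+1 .$$

By Eq. (9), at most $N$ sites remain, and we close them into a cycle. The mass of the first site lies between two positive constants times $e^{-N\xi}$. The value of $\lambda w$ at the last site is $O(e^{-N\xi})$. By homogeneity of $\phi$, the closing link costs $O(e^{-N\xi})$.

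The discarded tails have mass $O(e^{-N\xi})$, by Eq. (S11). We replace each of them by one fixed site of the same type and total mass, at a further cost $O(e^{-N\xi})$. The result is a scheme that proves Eq. (12). The finitely many smaller $N$ are covered by $\Lambda_\theta\le\Lambda_0$.

*Special cases.* The following three schemes give the explicit statements of the main text.

(i) For a pure state, take for each $j\ge2$ a cycle made of type-1 sites with masses $q_jq_1^{N-1},\dots,q_jq_1$, followed by one type-$j$ site of mass $q_j$. Add a fixed type-1 site of mass $q_1^N$. The cost is $q_1^{N-1}\ln(1/q_1)=\xi e^{-(N-1)\xi}$.

(ii) For a qubit with $n_+c_+=n_-c_-$, a cycle of $n_+$ sites of type 1 followed by $n_-$ sites of type 2 closes at no cost. By Eq. (S11), the two total masses are in the ratio $(1-\lambda_2):(\lambda_1-1)=q_1:q_2$. A rescaling turns this cycle into a scheme.

(iii) For $1<t<2$, consider the equally ordered spectra

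$$p=\frac{(t,\,1/2,\,1/2)}{1+t},\qquad q=\frac{(1,\,t/2,\,t/2)}{1+t}.$$

Since $p$ majorizes $q$, it is the spectrum of a state with populations $q$ [26]. For $j=2,3$, pair a type-1 site of mass $q_1/2$ with a type-$j$ site of mass $q_j$. This scheme has zero cost and is realized by an involution $J$. The unitary $e^{-i\theta J}$ then gives $L\to\Lambda_0\cos^2\theta$, so the left side of Eq. (7) is an equality.

## V. Typicality of nonresonant states

For pure $\rho_0$, we have $\delta_n\ge\min\{1,\ln(1/q_{\max})\}>0$. We now show that, for fixed $q$ and almost every $\chi$, there is a constant $c>0$ with $\delta_n\ge c\,n^{-4d}$ for all $n$.

A sum of $k$ terms in Eq. (10) has the form

$$G(p)=\sum_im_i\ln p_i-\sum_jm'_j\ln q_j,$$

where each set of multiplicities adds up to $k$. There are at most $(k+1)^{2d-2}$ such functions. Choose $i$ with $m_i\ge1$ and any $i'\ne i$. Along the direction $\mathbf e_i-\mathbf e_{i'}$ in the probability simplex, $G''\le-1$. On each of its at most two monotone pieces, $G$ therefore changes by at least $t^2/2$ over a parameter interval of length $t$.

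It follows that the set $|G|<\epsilon$ has length at most $4\sqrt\epsilon$ on each such line. Its volume is $O(\sqrt\epsilon)$, uniformly in $G$. We take $\epsilon=k^{-4d}$. Since $\sum_k(k+1)^{2d-2}k^{-2d}$ converges, the Borel–Cantelli lemma shows that almost every $p$ lies in only finitely many of these sets. Each zero set $G=0$ is null. The claimed bound thus holds for almost every $p$.

To pass from $p$ to $\chi$, consider the polynomial map $\Psi(\chi)=(\operatorname{tr}\rho_0^2,\dots,\operatorname{tr}\rho_0^d)$. By Horn's theorem [26], every probability vector that majorizes the populations is the spectrum of some $\rho_0$ with those populations. Thermal populations are all positive, so this includes a neighborhood of a vertex of the simplex. The power sums are local coordinates at nondegenerate spectra, and the image of $\Psi$ therefore has positive measure.

By Sard's theorem, the differential of $\Psi$ has full rank somewhere. Its minors are polynomials, so it has full rank almost everywhere. Preimages of null sets under $\Psi$ are then null. The exceptional spectra have a null set of power sums, and hence arise from a null set of $\chi$.

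Finally, take $n=\lceil\pi/(\pi-\theta)\rceil$ in Eq. (11) and $N=\lfloor\pi/(\pi-\theta)\rfloor$ in Eq. (12). For $n\ge2$,

$$\cos\theta+\cos\frac\pi{n+1}\ \ge\ \cos\frac\pi{n+1}-\cos\frac\pi n\ \ge\ \frac4{(n+1)^3}.$$

The two bounds then differ by a factor at most polynomial in $n$. This proves Eq. (14).

## VI. Five energy-conserving swaps

Fix $0<\epsilon<1$. The cost-free links of the schemes in Sec. IV carry a total $P$-weight $1-O(e^{-N\xi})$. For large $N$, $M$ and $D$, we thus obtain a reservoir, a set $X$ of joint basis states and an injective map $f$ from $X$ to the joint basis states such that

$$Q_{f(x)}=P_x>0\quad(x\in X),\qquad\sum_{x\in X}P_x\ge1-\epsilon .$$

For each $x\in X$, add to the reservoir a new level $\hat x$ with Gibbs weight $\epsilon P_x$. The new levels have total weight at most $\epsilon$. Renormalization multiplies all weights by a common factor and does not affect the equalities below. We implement $f$ by moving every population to its new level and then to its destination. This adapts the familiar device of implementing a permutation by swaps with a spare copy, as used for cellular automata [27].

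Each stroke uses a system Hamiltonian that is diagonal in the eigenbasis of $\rho_0$, with Boltzmann factors $b_i$. An exchange $(i,\mu)\leftrightarrow(j,\nu)$ conserves energy exactly when $b_ir_\mu=b_jr_\nu$. Write $x=(i,\mu)$ and $f(x)=(j,\nu)$. The strokes are listed below. Factors that are not listed, or that would be zero, are set to one.

| Stroke | Boltzmann factors | Exchanges, for all $x\in X$ |
|---|---|---|
| 1 | $b_1=1/\epsilon$, $\ b_i=p_i$ for $i\ne1$ | $x\leftrightarrow(1,\hat x)$ if $i\ne1$ |
| 2 | $b_1=p_1$, $\ b_2=1/\epsilon$ | $x\leftrightarrow(2,\hat x)$ if $i=1$ |
| 3 | all equal to one | $(1,\hat x)\leftrightarrow(2,\hat x)$ if exactly one of $i,j$ is $1$ |
| 4 | $b_1=1/\epsilon$, $\ b_j=q_j$ for $j\ne1$ | $(1,\hat x)\leftrightarrow f(x)$ if $j\ne1$ |
| 5 | $b_1=q_1$, $\ b_2=1/\epsilon$ | $(2,\hat x)\leftrightarrow f(x)$ if $j=1$ |

All exchanges conserve energy, because $p_ir_\mu=P_x=q_jr_\nu$. Within each stroke they are disjoint, so they define a Hermitian involution $J$ that commutes with $H_t+H_R$. The constant coupling $gJ$, applied for a time $\pi/2g$, implements $J$ up to phases. The mean coupling energy is conserved during the stroke, so switching the coupling on and off costs no net work.

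The five strokes together form a permutation that sends each $x\in X$ to $f(x)$. These states contribute zero to

$$L=\sum_{x,y}|U_{yx}|^2P_x\ln(P_x/Q_y).$$

All other states have total probability at most $2\epsilon$. Let $b_*$ be the smallest nonzero number among the $p_i$ and $q_j$. Each of the strokes 1, 2, 4 and 5 changes the reservoir weight by a factor of at most $1/(\epsilon b_*)$, while stroke 3 leaves it unchanged. After a final rotation of the uncoupled system into the eigenbasis of $\bar\rho$, the loss therefore obeys

$$L\le2\epsilon\Big[c_++4\ln\frac1{\epsilon b_*}\Big].$$

This tends to zero with $\epsilon$ at fixed $\theta=5\pi/2$. Together with Eq. (11), it proves Eq. (15).
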